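\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ap}{\mathcal A^{\mathrm{per},R}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title{Universality of the periodic Airy line ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov, Sarieddine, Yang and Zhou obtained the periodic Airy line ensemble $\Ap$ as the scaling limit of one exactly solvable measure on cylindric partitions. We prove an invariance principle for $\Ap$ that requires no solvability. It applies to cylindric partitions with arbitrary log-concave weights under a Lindeberg condition, and to the two further models for which those authors expected this limit. For periodic, ordered, area-tilted walks with a fixed log-concave step law we treat every $R\in(0,\infty]$ and any growing number of curves. At $R=\infty$ the limit is the Airy line ensemble.

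The main ingredient for finite $R$ is that the Brownian Gibbs property on the circle characterizes $\Ap$ up to an independent vertical shift, with no further hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Preface}

The Airy line ensemble $\mathcal A$ of \cite{CH14} is expected to describe the top curves of very general systems of ordered random walks. Its counterpart on a circle of length $R$ is the {\em periodic Airy line ensemble} $\Ap$ of Dimitrov, Sarieddine, Yang and Zhou. Their main result \cite[Theorem 1.2]{DSYZ26} constructs $\Ap$ as the scaling limit of the trace--seam--volume measure on cylindric plane partitions from \cite{BO22}. That measure is a particular periodic Schur process \cite{Bor07}, and the proof rests on its correlation kernel.

We show that the same limit appears for models with no exact formulas. Our results are as follows.
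\begin{enumerate}
\item[1.] A system of ordered loops, centered by its chemical potential, converges to $\Ap$ once the weight of a {\em single} loop converges to an area-tilted Brownian loop measure (Theorem~\ref{T.Main}).
\item[2.] Cylindric partitions with arbitrary log-concave, time-dependent weights converge to $\Ap$ under a Lindeberg condition (Theorem~\ref{T.Lind}). This contains \cite[Theorem 1.2]{DSYZ26}.
\item[3.] For time-independent weights the convergence holds for all $R\in(0,\infty]$, with no restriction on the growth of the period or of the number of curves (Theorem~\ref{T.Hom}). In particular, $\mathcal A$ and the Tracy--Widom law arise for every centered log-concave step distribution.
\item[4.] The Brownian Gibbs property on the circle determines $\Ap$ up to an independent shift (Theorem~\ref{T.Char}).
\item[5.] Non-intersecting periodic Ornstein--Uhlenbeck bridges and the cylindric Plancherel process converge to $\Ap$, as predicted in \cite[Section 1.1]{DSYZ26} (Corollary~\ref{C.Ex}).
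\end{enumerate}

\subsection{Main results}

Fix $R\in(0,\infty)$ and let $\T=\R/R\Z$. A {\em line ensemble} is a sequence of random continuous functions, and we view $\Ap$ as a line ensemble on $\T$. Convergence of line ensembles means weak convergence of any fixed number of top curves, uniformly on compact sets. Inequalities between functions are pointwise. Brownian paths have variance $2$ per unit time unless they are called standard, and $B$ is a Brownian bridge from $0$ to $0$ on $[0,R]$.

\begin{definition}
The {\em tilted loop measure} is the $\sigma$-finite measure $\nu$ on $C(\T)$ given by
\begin{equation}\label{E.Nu}
\int F\,d\nu=\frac1{\sqrt{4\pi R}}\int_\R\E\Big[F(x+B)\,e^{-\int_0^R(x+B(t))dt}\Big]dx.
\end{equation}
\end{definition}

\begin{definition}\label{D.Model}
For each $N$ let $(\Omega_N,\nu_N)$ be a $\sigma$-finite measure space, equipped with a measurable transitive relation $\succ$ and a measurable map $\omega\mapsto\hat\omega\in C(\T)$. Put $Z^N_0=1$ and $Z^N_m=\nu_N^{\otimes m}(\omega_1\succ\dots\succ\omega_m)$. Given $n=n_N$ with $0<Z^N_n<\infty$, sample $(\omega_1,\dots,\omega_n)$ from
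$$(Z^N_n)^{-1}\,\mathbf 1\{\omega_1\succ\dots\succ\omega_n\}\,\nu_N^{\otimes n},$$
and set $X^N_i=\hat\omega_i$.
\end{definition}

We make the following assumptions as $N\to\infty$.

\smallskip\noindent{\bf Assumption A.1.} {\em One loop converges.} For every $a\in\R$, the image of $\nu_N$ restricted to $\{\max\hat\omega>a\}$ converges weakly to the finite measure $\nu|_{\{\max Y>a\}}$.

\smallskip\noindent{\bf Assumption A.2.} {\em The order is asymptotically pointwise.} There are $\delta_N\to0$ such that $\omega\succ\omega'$ implies $\hat\omega\ge\hat\omega'-\delta_N$, and $\omega\succ\omega'$ holds whenever $\hat\omega(s)>\hat\omega'(t)+\delta_N$ for all $s,t$ at distance at most $\delta_N$.

\smallskip\noindent{\bf Assumption A.3.} {\em Centering.} We have $n\to\infty$ and $\limsup_N Z^N_{n\pm1}/Z^N_n\le1$.

\begin{theorem}\label{T.Main}
Under Assumptions A.1--A.3, $X^N\Rightarrow\Ap$.
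\end{theorem}

\begin{remark}
Multiplying $\nu_N$ by a constant does not affect the law of the $\omega_i$, while multiplying $\nu$ by a constant amounts to a vertical shift. Assumption A.3 fixes this constant. It holds if $n\to\infty$ is a local maximizer of $m\mapsto Z_m^N$. When that sequence is log-concave, any $n$ can be made a maximizer.
\end{remark}

We next describe the lattice models to which we apply the theorem. A law $p$ on $\Z$ is {\em log-concave} if its support is an interval and $p(x)^2\ge p(x-1)p(x+1)$.

\begin{definition}\label{D.Cyl}
Let $\xi_1,\dots,\xi_L$ be independent non-constant integer variables with laws $p_k$ and partial sums $S_k$, such that $\P(S_L=0)>0$. Fix $\kappa_1,\dots,\kappa_L\ge0$ with $\epsilon=\sum\kappa_k>0$, and a set $I\subseteq\{1,\dots,L\}$. A {\em loop} $\omega:\Z/L\Z\to\Z_{\ge0}$ has weight
$$w(\omega)=\prod_{k=1}^Le^{-\kappa_k\omega(k)}\,p_k\big(\omega(k)-\omega(k-1)\big).$$
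Write $\omega\succ\omega'$ if $\omega\ge\omega'$ and the two loops interlace at each $k\in I$, meaning that $\omega(k-1)\wedge\omega(k)\ge\omega'(k-1)\vee\omega'(k)$. Let $\mathsf Z_m$ be the total weight $\sum\prod_iw(\omega_i)$ of the chains $\omega_1\succ\dots\succ\omega_m$. We sample a chain of $n$ loops proportionally to its weight, and put
$$\mu=\epsilon^{-1}\log(\mathsf Z_n/\mathsf Z_{n+1}).$$
If the zero loop has weight $w(0)>0$, then $\mathsf Z_m/w(0)^m$ is nondecreasing in $m$. When it is bounded we also allow $n=\infty$. In that case we sample an infinite chain that is eventually zero, with weight $\prod_iw(\omega_i)/w(0)$, and put $\mu=-\epsilon^{-1}\log w(0)$.
\end{definition}

For $n=\infty$ the numbers $\lambda^{(k)}_i=\omega_i(k)$ form a periodic sequence of partitions. In the next two theorems all data depend on $N$, and ``$n\to\infty$'' includes $n=\infty$.

\begin{theorem}\label{T.Lind}
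Suppose that the $p_k$ are log-concave, $\E S_L=0$, $\kappa_L=\epsilon$ and $n\to\infty$. Put $V=\Var S_L$ and $t_k=R\Var(S_k)/V$, and assume that
\begin{equation}\label{E.Lind}
\epsilon\to0,\qquad \epsilon^2V\to2R^3,\qquad \epsilon^2\max_k\E\xi_k^2\to0.
\end{equation}
Then the linear interpolations of
\begin{equation}\label{E.Scale}
X^N_i(t_k)=\frac\epsilon R\big(\omega_i(k)-\E S_k-\mu\big)+\frac{R^2}{12}-t_k(R-t_k)
\end{equation}
converge to $\Ap$.
\end{theorem}

\begin{remark}
Take $\pm\xi_k$ geometric for $k\in I$ and Bernoulli for $k\notin I$. This gives periodic Schur processes with $u=e^{-\epsilon}$, an arbitrary profile, and both $\alpha$- and $\beta$-specializations. The condition $\E S_L=0$ balances the parameters, since replacing every $p_k(x)$ by a multiple of $z^xp_k(x)$ does not change the model. For these processes $\E\xi_k^2\le2\Var\xi_k+1$, and the third condition in \eqref{E.Lind} is necessary given the first two. Without it, the curves are affine on an interval of non-vanishing length along a subsequence.
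\end{remark}

\begin{theorem}\label{T.Hom}
Fix a log-concave law $p$ with mean $0$ and variance $v>0$. Let $p_k=p$, $\kappa_k=\kappa$ and $I=\emptyset$, and set
$$\sigma=\Big(\frac{v}{2\kappa}\Big)^{1/3},\qquad\tau=\frac1{\kappa\sigma},\qquad X^N_i(t)=\frac{\omega_i(\tau t)-\mu}{\sigma},$$
with $\omega_i$ interpolated linearly. If $\kappa\to0$, $n\to\infty$ and $R_N:=L/\tau\to R\in(0,\infty]$, then $X^N\Rightarrow\Ap$, where $\mathcal A^{\mathrm{per},\infty}=\mathcal A$ is the Airy line ensemble.
\end{theorem}

\begin{remark}
Adding $n+1-i$ to $\omega_i$ gives strictly ordered area-tilted walks above a wall. The model with $n=\infty$ always exists here, and has $\mu=-\kappa^{-1}\log p(0)$. Indeed, concavity of $\log p$ gives $w(\omega)/w(0)\le e^{-\kappa\sum_k\omega(k)}$, and $\sum_\lambda e^{-\kappa|\lambda|}<\infty$. For $R<\infty$ and $n=\infty$, log-concavity can be dropped; see Remark~\ref{R.NoLC}.
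\end{remark}

Recall that a strictly ordered line ensemble has the {\em Brownian Gibbs property} if the following holds. Given everything else, finitely many consecutive curves on a compact interval are standard Brownian bridges conditioned to avoid one another and their neighbors.

\begin{theorem}\label{T.Char}
For a line ensemble $X$ on $\T$ the following are equivalent.
\begin{enumerate}
\item For each $\theta\in\T$, the curves $2^{-1/2}(X_i(\theta+t)-t^2)$, $|t|\le R/2$, have the Brownian Gibbs property.
\item $X$ has the law of $\Ap+\zeta$, for a real random variable $\zeta$ independent of $\Ap$.
\end{enumerate}
\end{theorem}

Thus the translation invariance and the Gibbs property proved in \cite[Theorems 1.8 and 1.9]{DSYZ26} determine $\Ap$ up to a shift.

\subsection{Proof ideas and paper outline}

For finite $R$, the main point is that deep curves of a Gibbsian ensemble on the circle are nearly constant in time. Monotonicity then reduces an arbitrary lower boundary to a flat one. In Section~\ref{S2} we show that $k$ loops above a H\"older floor have density at most $e^{o(k)}$ with respect to loops above a flat floor. The proof absorbs the floor in a layer of order $k^{1/3}$ curves, whose cost can be computed. In Section~\ref{S3} we combine this with a Gaussian convexity inequality to obtain flatness and uniqueness.

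The vertical position is controlled by inserting or deleting one curve at the top. This writes $Z^N_{n\pm1}/Z^N_n$ as the mean of a function of a deep curve, which behaves like $e^{\mp R\zeta}$ if the ensemble is shifted by $\zeta$. Assumption A.3 therefore forces $\zeta=0$. The same operations give tightness. Section~\ref{S4} carries this out and proves all results for finite $R$.

Section~\ref{S5} treats $R=\infty$. There the insertion identities and the FKG inequality give tail bounds that are uniform in the period. The limit is then identified by the theorem of Aggarwal and Huang \cite{AH26}.

\subsection{Related works and future directions}

The correlation kernel of $\Ap$ appears as a limit for determinantal models in \cite{LMS17,BB19,BO22}. To our knowledge, \cite{DSYZ26} contains the only earlier limit theorem for the whole ensemble. Theorem~\ref{T.Char} is a periodic analogue of the characterization of $\mathcal A$ in \cite{AH26}, and its proof does not use that result.

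Ordered area-tilted walks were analyzed in \cite{IVW18} for a fixed number of curves. Sending the number of curves to infinity {\em afterwards} yields $\mathcal A$, by \cite{FS23,DS25}. Theorem~\ref{T.Hom} takes these limits together, at arbitrary rates, under periodic boundary conditions. For ordered walks with general increments and no tilt, Airy limits are known when the number of walks is at most a small power of their length \cite{BS07,DFW24}. Tracy--Widom behavior at the edge of interacting one-dimensional systems was predicted in \cite{Ste19}.

Several tools are borrowed. The insertion identity is Widom's formula for the chemical potential \cite{Wid63}. Monotonicity for line ensembles goes back to \cite{CH14}, and to \cite{CIW19} with area tilts. Log-concavity was used to compare line ensembles with Brownian paths in \cite{Wu}. The change of variables in Lemma~\ref{L.Channel} is classical; see \cite{Nov81}.

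We do not treat $R=\infty$ for time-dependent weights or for walks with fixed endpoints. Section~\ref{S5} relies on invariance under time rotation, and it would be interesting to find a local version of its argument.

\section{Brownian loops above a floor}\label{S2}

Section~\ref{S2.1} introduces finite ensembles of Brownian loops, Section~\ref{S2.2} studies them above a flat floor, and Section~\ref{S2.3} compares general floors with flat ones. In Sections~\ref{S2} and~\ref{S3}, the constants $C,c>0$ depend only on $R$ unless we say otherwise.

\subsection{Definitions and notation}\label{S2.1}

For $f\in C(\T)$ put $\osc f=\max f-\min f$ and
$$|f|_*=\sup_{s\ne t}\frac{|f(s)-f(t)|}{\operatorname{dist}(s,t)^{1/3}},$$
so that $\osc f\le C|f|_*$. With $\varpi(t)=t(R-t)$, the Cameron--Martin formula turns \eqref{E.Nu} into
\begin{equation}\label{E.CM}
\int F\,d\nu=\frac{e^{R^3/12}}{\sqrt{4\pi R}}\int_\R e^{-Rx}\,\E F(x+B-\varpi)\,dx.
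\end{equation}
Under $\nu$, the values $x_j$ at finitely many times with cyclic gaps $d_j$ have density
\begin{equation}\label{E.FDD}
\prod_j\frac1{\sqrt{4\pi d_j}}\exp\Big(-\frac{(x_{j+1}-x_j)^2}{4d_j}-\frac{d_j(x_j+x_{j+1})}2+\frac{d_j^3}{12}\Big),
\end{equation}
so $\nu$ is rotation invariant. By \eqref{E.CM} and Fernique's theorem, for small $c$,
\begin{equation}\label{E.Fern}
\E e^{c|B|_*^2}\le e\qquad\text{and}\qquad\int_{\{\max Y>0\}}e^{c(|Y|_*^2+\max Y)}\,\nu(dY)<\infty.
\end{equation}

For $g\in C(\T)$ let $Z_k(g)=\nu^{\otimes k}(X_1>\dots>X_k>g)\in(0,\infty)$, with $Z_0=1$. Let $\P_{k,g}$ be the normalized restriction of $\nu^{\otimes k}$ to this set. We identify real numbers with constant functions. Adding $a$ to $g$ shifts $\P_{k,g}$ by $a$ and multiplies $Z_k(g)$ by $e^{-kRa}$. Hence we may define $r_k$ and constants $\gamma_k$ by
\begin{equation}\label{E.r}
r_k(g)=Z_k(g)/Z_{k-1}(g),\qquad r_k(a)=e^{-R(a+\gamma_k)}\quad(a\in\R).
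\end{equation}
The height of a loop has a density, so $\nu(\min(Y-g)=0)=0$. It follows that $Z_k(g)$ and $\P_{k,g}$ are continuous in $g$. We will often use Jensen's inequality in the form
\begin{equation}\label{E.Jensen}
\E\Psi\le\log\int e^\Psi\,dQ\qquad\text{whenever }\P\le Q\text{ as measures}.
\end{equation}

\begin{lemma}\label{L.Mono}
If $g\le g'$, then $\E_{k,g}F\le\E_{k,g'}F$ for every bounded continuous increasing $F$, and $r_k(g)\ge r_k(g')$.
\end{lemma}
\begin{proof}
Impose $X_1\ge\dots\ge X_k\ge g$ only on a finite set of times $D$. By \eqref{E.FDD}, the values on $D$ have a density $f$ with $f(x\vee y)f(x\wedge y)\ge f(x)f(y)$. By the FKG inequality \cite{FKG71,KR80}, increasing functions of these values are positively correlated. Conditioning on $X_k\ge g'$ on $D$ therefore raises their means. Letting $D$ increase to a dense set proves the first claim for functions of finitely many values. Polygonal interpolation extends it to all $F$. The second claim follows by truncation, since $Z_1$ is continuous and decreasing and $r_k(g)=\E_{k-1,g}Z_1(X_1)$ for $k\ge2$.
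\end{proof}

\subsection{The flat floor}\label{S2.2}

Let $H=-\partial_x^2+x$ on $(0,\infty)$, with Dirichlet boundary condition. Its eigenvalues $E_1<E_2<\cdots$ are the absolute values of the zeros of the Airy function, so $E_i=(3\pi i/2)^{2/3}+O(i^{-1/3})$.

\begin{lemma}\label{L.Flat}
We have $\log Z_k(0)=-R\sum_{i\le k}E_i+O(k^{1/3})$. The sequence $\gamma_k$ is nondecreasing, tends to infinity, and is $O(k^{2/3})$.
\end{lemma}
\begin{proof}
The Feynman--Kac and Karlin--McGregor formulas give
$$Z_k(0)=\int_{x_1>\dots>x_k>0}\det\big[e^{-RH}(x_i,x_j)\big]dx=\sum_{i_1<\dots<i_k}e^{-R(E_{i_1}+\dots+E_{i_k})}.$$
Bound the sum below by its first term, and above by $z^{-k}\prod_i(1+ze^{-RE_i})$ with $z=e^{RE_k}$. This gives
$$0\le\log Z_k(0)+R\sum_{i\le k}E_i\le\sum_{i\ge1}e^{-R|E_i-E_k|}=O(k^{1/3}).$$
By Newton's inequalities $Z_k(0)$ is log-concave in $k$, so $\gamma_k$ is nondecreasing. The other claims follow because $\gamma_1+\dots+\gamma_k=-R^{-1}\log Z_k(0)$ is of exact order $k^{5/3}$.
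\end{proof}

\begin{lemma}\label{L.Convex}
Let $B_1,\dots,B_k$ be independent copies of $B$. If $\Psi:C(\T)^k\to[0,\infty]$ is convex, lower semicontinuous and finite on polygonal functions, then for every $a\in\R$,
$$\E_{k,a}\Psi\big(X_1-X_1(0),\dots,X_k-X_k(0)\big)\le\E\Psi(B_1,\dots,B_k).$$
\end{lemma}
\begin{proof}
We may take $a=0$. Integrate out the heights $X_i(0)$. The law of $(X_i-X_i(0))_{i\le k}$ is then that of $\vec B=(B_i)_{i\le k}$ reweighted by
$$f(\vec B)=\exp\Big(-\sum_{i\le k}\int_0^RB_i-R\sum_{i\le k}i\max(B_{i+1}-B_i)\Big),\qquad B_{k+1}=0.$$
The function $f$ is log-concave, and the reweighted law has mean zero by rotation invariance.

Harg\'e's inequality \cite{Har04} states the following. If $G$ is a centered Gaussian vector, $f$ is log-concave and $\Psi$ is convex, then $\E[\Psi(G-m)f(G)]\le\E\Psi(G)\,\E f(G)$, where $m=\E[Gf(G)]/\E f(G)$. Apply it to the polygonal interpolation $G$ of $\vec B$ on a dyadic mesh. Since $G=\E[\vec B\mid G]$, we have $\E\Psi(G)\le\E\Psi(\vec B)$. As the mesh is refined, dominated convergence gives $\E f(G)\to\E f(\vec B)$ and $m\to0$ uniformly. Fatou's lemma completes the proof.
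\end{proof}

For a block length $l$, write $\bar X_b=l^{-1}\sum_{(b-1)l<j\le bl}X_j$. The functions $\sqrt l\,\bar B_b$ are independent copies of $B$. So Lemma~\ref{L.Convex} and \eqref{E.Fern} give
\begin{equation}\label{E.Block}
\E_{k,a}\exp\Big(cl\sum_{b\le m}|\bar X_b|_*^2\Big)\le e^m\qquad\text{whenever }lm\le k.
\end{equation}

\subsection{Comparison with a flat floor}\label{S2.3}

We first estimate the cost of confining $n$ loops to a moving channel.

\begin{lemma}\label{L.Channel}
Let $a<b$ be smooth functions on $\T$. There is $C=C(a,b,R)$ such that for all $n$,
$$\log\nu^{\otimes n}(b>Y_1>\dots>Y_n>a)\ge-\pi^2\sum_{i\le n}i^2\int_0^R\frac{dt}{(b-a)^2}-Cn.$$
\end{lemma}
\begin{proof}
Put $d=b-a$, $s(t)=\int_0^td^{-2}$ and $S=s(R)$. Define $y$ by $y(s(t))=(Y(t)-a(t))/d(t)$. This map preserves order and sends the channel to $(0,1)$. If $Y$ is a Brownian motion, then $y$ is a Brownian motion with drift $U_y$, where
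$$U(s,y)=-d(t)\big(a'(t)y+d'(t)y^2/2\big),\qquad s=s(t).$$
By the Girsanov and It\^o formulas, its density with respect to Brownian motion is
$$\exp\Big(\tfrac12U(S,y(S))-\tfrac12U(0,y(0))-\int_0^S\big(\tfrac12U_s+\tfrac12U_{yy}+\tfrac14U_y^2\big)ds\Big).$$
This is a continuous function of the path, so the identity can be disintegrated at every endpoint. It is bounded below on paths in $[0,1]$, and so is the area factor in \eqref{E.Nu}. The Jacobians at the two ends of a loop cancel, because $d(0)=d(R)$.

Therefore the image of $\nu$, restricted to the channel, is at least $e^{-C}$ times the untilted measure of Brownian loops of duration $S$ in $(0,1)$. By the Karlin--McGregor formula, ordered $n$-tuples of such loops have mass $\sum_{i_1<\dots<i_n}e^{-\pi^2S(i_1^2+\dots+i_n^2)}$. We keep the first term.
\end{proof}

\begin{proposition}\label{P.Comp}
Parts (a) and (b) below hold for all $k\ge1$ and $g\in C(\T)$.
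\begin{enumerate}
\item[(a)] $\sum_{j\le k}\E_{k,g}\big[|X_j|_*^2+\max X_j-\max g\big]\le Ck^{5/3}$.
\item[(b)] $\sum_{j\le k}\E_{k,g}|X_j|_*^2\le Ck(1+|g|_*)$.
\item[(c)] Given $M,\eta>0$, for all sufficiently large $k$, all $g$ with $|g|_*\le M$, and $lm\le k$,
$$l\sum_{b\le m}\E_{k,g}|\bar X_b|_*^2\le C(m+\eta k).$$
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), assume $\max g=0$. Then $\P_{k,g}\le Z_k(0)^{-1}(\nu|_{\{\max Y>0\}})^{\otimes k}$, and we apply \eqref{E.Jensen}, \eqref{E.Fern} and Lemma~\ref{L.Flat}.

For (b), the bound $Z_k(g)\ge Z_k(\max g)$ gives $\P_{k,g}\le e^{kR\osc g}\,\P_{k,\min g}$. We apply \eqref{E.Jensen} and \eqref{E.Block} with $l=1$.

For (c), by the same two inequalities it suffices to bound $\P_{k,g}$ by $e^{\eta k}$ times the law of the top $k$ curves of an ensemble with a flat floor. We do so in two steps.

\step1 In this step we bound the density by a ratio of partition functions. Assume $g(0)=0$ and fix $\theta\in(0,1)$. By the Arzel\`a--Ascoli theorem there is a finite family of smooth functions such that every $g$ under consideration satisfies $h<g<h+\theta$ for some member $h$. We may assume $|h|+\theta\le M'$, where $M'$ depends only on $M$ and $R$. Fix $W>2M'$, and put
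$$\rho=(3\pi k/2)^{1/3},\qquad n=\lfloor\rho W/\pi\rfloor.$$
Let $A_+$ be the $\nu^{\otimes n}$-mass of ordered $n$-tuples between $h+\theta$ and $W$. Let $A_-$ be the mass of those between $-W$ and $h$.

Placing the lowest $n$ of $k$ curves in the upper channel gives $Z_k(g)\ge Z_{k-n}(W)A_+$. Adding $n$ curves in the lower channel gives, for any event $\mathsf A$ concerning the top $k$ curves,
$$Z_k(g)\,\P_{k,g}(\mathsf A)\,A_-\le Z_{k+n}(-W)\,\P_{k+n,-W}(\mathsf A).$$
Hence $\P_{k,g}(\mathsf A)\le e^\Delta\,\P_{k+n,-W}(\mathsf A)$, where
$$\Delta=\log\frac{Z_{k+n}(-W)}{Z_{k-n}(W)}-\log(A_+A_-).$$

\step2 In this step we estimate $\Delta$ as $k\to\infty$, with $\theta$ and $W$ fixed. We have $n\rho^2=\frac32kW+o(k)$, so Lemma~\ref{L.Flat} gives
$$\log\frac{Z_{k+n}(-W)}{Z_{k-n}(W)}=2RkW-2Rn\rho^2+o(k)=-RkW+o(k).$$
Next, $\pi^2\sum_{i\le n}i^2=\frac12kW^3+o(k)$. The terms linear in $h$ cancel in the expansion
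$$(W-h-\theta)^{-2}+(W+h)^{-2}=2W^{-2}+2\theta W^{-3}+O(M'^2W^{-4}).$$
Lemma~\ref{L.Channel} thus gives
$$-\log(A_+A_-)\le RkW+Rk\theta+CkM'^2/W+o(k).$$
The errors $o(k)$ are uniform in $g$, since there are finitely many $h$. Adding the two estimates, we get $\Delta\le\eta k$ for $\theta$ small, $W$ large, and then $k$ large.
\end{proof}

\section{Gibbs ensembles on the circle}\label{S3}

In Section~\ref{S3.1} we show that deep curves of a Gibbs ensemble are nearly flat, and in Section~\ref{S3.2} we deduce uniqueness.

\begin{definition}
A line ensemble $X$ on $\T$ is a {\em Gibbs ensemble} if, for each $k$, the law of $(X_1,\dots,X_k)$ given $X_{k+1}$ is $\P_{k,X_{k+1}}$. It is {\em centered} if moreover
\begin{equation}\label{E.Centered}
\E\,r_k(X_k)\le1\quad\text{and}\quad\E\big[1/r_k(X_{k+1})\big]\le1\qquad\text{for all }k\ge1.
\end{equation}
\end{definition}

\subsection{Flatness of deep curves}\label{S3.1}

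\begin{proposition}\label{P.Flat}
Let $X$ and $X'$ be Gibbs ensembles. Along some sequence $k\to\infty$, we have $\gamma_{k+1}-\gamma_k\to0$, and both $\osc X_{k+1}$ and $\osc X'_{k+1}$ tend to zero in probability.
\end{proposition}
\begin{proof}
We divide the proof into two steps.

\step1 We show that $\beta_s=\min_{2^s<j\le2^{s+1}}\E|X_j|_*^2$ is bounded in $s$. Proposition~\ref{P.Comp}(a) with $k=2^{s+1}$ gives $\beta_s\le C2^{2s/3}$. Now apply Proposition~\ref{P.Comp}(b), with $k+1$ the index attaining $\beta_{s+1}$. This gives
$$\beta_s\le C\big(1+\beta_{s+1}^{1/2}\big)\le C'+\beta_{s+1}/2.$$
Iterating, $\beta_s\le2C'+2^{-q}\beta_{s+q}$, and the last term vanishes as $q\to\infty$.

\step2 We show that for each fixed $l$,
\begin{equation}\label{E.Avg}
\limsup_{m\to\infty}\frac1m\sum_{b=m}^{2m-1}\E\big[1\wedge\osc X_{bl+1}\big]\le Cl^{-1/2}.
\end{equation}
By Step 1 there is $k\in[2ml,8ml]$ such that $g=X_{k+1}$ satisfies $\E|g|_*^2\le C$. Since $\bar X_{b+1}\le X_{bl+1}\le\bar X_b$, we have
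$$\osc X_{bl+1}\le\max\bar X_b-\max\bar X_{b+1}+\osc\bar X_{b+1}.$$
Summing over $b$ and using $\bar X_{2m}\ge g$, we get
$$\sum_{b=m}^{2m-1}\osc X_{bl+1}\le\frac1{ml}\sum_{j\le ml}(\max X_j-\max g)+C\sum_{b\le2m}|\bar X_b|_*.$$
Condition on $g$. By Proposition~\ref{P.Comp}(a), the first term on the right has mean at most $Ck^{2/3}=o(m)$. If $|g|_*\le M$ and $m$ is large, the second has mean at most $Cml^{-1/2}$, by Proposition~\ref{P.Comp}(c) with $\eta=1/l$ and the Cauchy--Schwarz inequality. Since $\P(|g|_*>M)\le C/M^2$ and $M$ is arbitrary, \eqref{E.Avg} follows.

The same bound holds for $X'$. By Lemma~\ref{L.Flat}, the average of $\gamma_{bl+1}-\gamma_{bl}\ge0$ over $m\le b<2m$ tends to zero. Adding the three averages, we find arbitrarily large $k=bl$ for which all three quantities are at most $Cl^{-1/2}$. Now let $l\to\infty$.
\end{proof}

\subsection{Uniqueness}\label{S3.2}

Let $Y^k$ have law $\P_{k,-\gamma_k}$ and be independent of everything else.

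\begin{proposition}\label{P.Unique}
Let $X$ be a Gibbs ensemble, and put $\zeta_k=X_{k+1}(0)+\gamma_k$. Along any sequence as in Proposition~\ref{P.Flat}, $Y^k+\zeta_k\to X$ in finite-dimensional distributions. If $X$ is centered, then $\zeta_k\to0$ in probability along this sequence. Consequently, all centered Gibbs ensembles have the same law.
\end{proposition}
\begin{proof}
Let $F$ be a bounded increasing Lipschitz function of finitely many values of the curves. By Lemma~\ref{L.Mono}, $\E_{k,g}F$ lies between $\E_{k,\min g}F$ and $\E_{k,\max g}F$. Hence
$$\big|\E F(X)-\E F(Y^k+\zeta_k)\big|\le C_F\,\E[1\wedge\osc X_{k+1}]\to0.$$
Such functions determine weak convergence, since they approximate indicators of orthants.

Put $\delta_k=\osc X_{k+1}+\gamma_{k+1}-\gamma_k$. By Lemma~\ref{L.Mono} and \eqref{E.r},
$$r_{k+1}(X_{k+1})\ge e^{-R(\zeta_k+\delta_k)},\qquad1/r_k(X_{k+1})\ge e^{R(\zeta_k-\delta_k)}.$$
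If $X$ is centered, then $\E[e^{-R\delta_k}\cosh(R\zeta_k)]\le1$. As $\delta_k\to0$ in probability, this forces $\zeta_k\to0$ in probability. So any two centered Gibbs ensembles are limits of $Y^k$ along one common sequence.
\end{proof}

\section{Convergence of the line ensembles}\label{S4}

Section~\ref{S4.1} shows that Assumptions A.1--A.3 imply convergence to the centered Gibbs ensemble. Section~\ref{S4.2} checks the assumptions for the lattice models. Section~\ref{S4.3} identifies the limit with $\Ap$, and Section~\ref{S4.4} gives further applications.

\subsection{Tightness and subsequential limits}\label{S4.1}

For $\omega\in\Omega_N$ let $Z^N_k(\omega)=\nu_N^{\otimes k}(\omega_1\succ\dots\succ\omega_k\succ\omega)$. Integrating out the top curves gives, for $1\le k<n$, the insertion and deletion bounds
\begin{equation}\label{E.Insert}
\E\bigg[\frac{Z^N_k(\omega_k)}{Z^N_{k-1}(\omega_k)}\bigg]\le\frac{Z^N_{n+1}}{Z^N_n},\qquad\E\bigg[\frac{Z^N_{k-1}(\omega_{k+1})}{Z^N_k(\omega_{k+1})}\bigg]\le\frac{Z^N_{n-1}}{Z^N_n}.
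\end{equation}
They are equalities when the denominators never vanish.

\begin{lemma}\label{L.Chain}
Assume A.1 and A.2, and let $\eta_N\in\Omega_N$ satisfy $\hat\eta_N\to g$. Then the image of $\nu_N^{\otimes k}$ restricted to $\{\omega_1\succ\dots\succ\omega_k\succ\eta_N\}$ converges weakly to $Z_k(g)\P_{k,g}$. The same holds with $\omega_k\succ\eta_N$ replaced by $\hat\omega_k>g$.
\end{lemma}
\begin{proof}
For large $N$, every loop in such a chain has $\max\hat\omega_i>\max g-1$. On that set the product measures converge weakly by A.1. Fix $\delta>0$ and write $\hat\omega_{k+1}=g$. By A.2, for large $N$ the set of chains is contained in
$$\{\hat\omega_i\ge\hat\omega_{i+1}-\delta\text{ for all }i\le k\},$$
and it contains
$$\{\hat\omega_i(s)>\hat\omega_{i+1}(t)+\delta\text{ for all }i\le k\text{ and }\operatorname{dist}(s,t)\le\delta\}.$$
The first condition is closed and the second is open. As $\delta\downarrow0$ they become the weak and the strict ordering, which differ by a $\nu^{\otimes k}$-null set. The portmanteau theorem gives the claim.
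\end{proof}

\begin{proposition}\label{P.Conv}
Under Assumptions A.1--A.3, $X^N$ converges to a centered Gibbs ensemble.
\end{proposition}
\begin{proof}
By Proposition~\ref{P.Unique}, it suffices to prove tightness and to show that subsequential limits are centered Gibbs ensembles.

\step1 In this step we prove tightness. Deleting $\omega_j$ from a chain leaves a chain, so the law of $\omega_j$ is at most $(Z^N_{n-1}/Z^N_n)\nu_N$. By A.1 and A.3, the laws of $X^N_j$ restricted to $\{\max X_j^N>a\}$ are tight for each $a$.

It remains to bound $\P(\max X^N_j\le a)$. This event is covered by the events
$$\mathsf A_m=\{\max X^N_i>a\text{ for }i\le m,\ \max X^N_{m+1}\le a\},\qquad0\le m<j.$$
Let $U$ be the mass of chains of $n-m$ loops whose top loop has maximum at most $a$. Let $D$ be the mass of chains of $m+1$ loops whose bottom loop stays above $a+1$. By A.2 these chains can be stacked, so
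$$Z^N_n\,\P(\mathsf A_m)\le\nu_N(\max\hat\omega>a)^m\,U\qquad\text{and}\qquad Z^N_{n+1}\ge DU.$$
Lemma~\ref{L.Chain} and A.3 now give
$$\limsup_N\P(\mathsf A_m)\le\frac{\nu(\max Y>a)^m}{Z_{m+1}(a+1)}=C_me^{Ra},$$
which tends to zero as $a\to-\infty$.

\step2 In this step we identify a subsequential limit $X$. Let $F$ be a bounded continuous function of $k$ curves. The limit in Lemma~\ref{L.Chain} is continuous in $g$, so the convergence there is uniform when $\hat\eta_N$ ranges over a compact set. By tightness,
$$\E\big[F(X^N_1,\dots,X^N_k)\mid\omega_{k+1}\big]-\E_{k,X^N_{k+1}}F\to0\qquad\text{and}\qquad Z^N_k(\omega_j)-Z_k(X^N_j)\to0$$
in probability, for all fixed $j$ and $k$. The first limit shows that $X$ is a Gibbs ensemble. The second, with \eqref{E.Insert}, A.3 and Fatou's lemma, gives \eqref{E.Centered}.
\end{proof}

For example, restrict $\nu$ to $\{Y>-\gamma_k\}$ and take $n=k$. Assumptions A.1--A.3 hold by \eqref{E.r} and Lemma~\ref{L.Flat}. So a centered Gibbs ensemble $\mathcal A^*$ exists, and
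\begin{equation}\label{E.Yk}
Y^k\Rightarrow\mathcal A^*\qquad\text{as }k\to\infty.
\end{equation}
In particular $\mathcal A^*$ is rotation invariant.

\subsection{Verification of the assumptions}\label{S4.2}

We now consider the models of Theorem~\ref{T.Lind}, and those of Theorem~\ref{T.Hom} with $R<\infty$. If $n\to\infty$ with the other data fixed, the $n$-curve law, padded with zeros, converges in total variation to the law with $n=\infty$. The centering $\mu$ converges as well. So {\em we may assume $n<\infty$}, here and in Section~\ref{S5}. We set $\nu_N=e^{\epsilon\mu}w$, so that $Z^N_{n+1}=Z^N_n$.

\begin{lemma}\label{L.LC}
If the $p_k$ are log-concave, then $Z^N_m$ is log-concave in $m$. In particular, $Z^N_m\le Z^N_n$ for all $m$, and $Z^N_m\ge1$ for $m\le n$.
\end{lemma}
\begin{proof}
Chains of $m$ loops are closed under pointwise maxima and minima. Log-concavity gives $w(\omega\vee\omega')w(\omega\wedge\omega')\ge w(\omega)w(\omega')$. So the FKG inequality holds for the law $\P^m$ of an $m$-chain, by truncation of the heights.

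Let $f_+=\nu_N(\omega:\omega\succ\omega_1)$ and $f_-=\nu_N(\omega:\omega_m\succ\omega)$. The first function is decreasing and the second is increasing. Therefore, for $m\ge1$,
$$Z^N_{m+2}/Z^N_m=\E^m[f_+f_-]\le\E^mf_+\,\E^mf_-=(Z^N_{m+1}/Z^N_m)^2.$$
The case $m=0$ is trivial. The last claims follow from $Z^N_{n+1}=Z^N_n$ and $Z_0^N=1$.
\end{proof}

This proves A.3. For A.1 we need an invariance principle for one bridge.

\begin{lemma}\label{L.Bridge}
Let the $p_k$ be log-concave with $\E S_L=0$. Suppose that $\sigma\to\infty$, $V/\sigma^2\to2R$ and $\max_k\Var\xi_k=o(\sigma^2)$. Let $B_N$ interpolate the values $(S_k-\E S_k)/\sigma$ at the times $t_k=R\Var(S_k)/V$, conditioned on $S_L=0$. Then
$$\sigma\P(S_L=0)\to(4\pi R)^{-1/2},\qquad B_N\Rightarrow B,\qquad\limsup_N\E e^{K\|B_N\|_\infty}<\infty\ \text{ for every }K.$$
\end{lemma}
\begin{proof}
Let $\xi$ have a log-concave law $p$ with variance $v$, translated so that $0$ is a mode. By Chebyshev's inequality, $d=\lceil2/p(0)\rceil\le C(1+\sqrt v)$. Since $p(\pm d)\le1/d\le p(0)/2$, log-concavity gives $p(\pm(x+d))\le p(\pm x)/2$ for all $x\ge0$. Also $1-p(0)\le\P(\xi\ne\xi')\le2v$, for an independent copy $\xi'$. Hence
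$$\E\big[\xi^2e^{|\xi|/(2d)}\big]\le Cd^2\big(1-p(0)\big)\le Cv.$$
It follows that $\E|\xi-\E\xi|^3\le Cdv$, and that $\log\E e^{\theta(\xi-\E\xi)}\le C\theta^2v$ for $|\theta|\le1/(2d)$.

For our steps $d=o(\sigma)$ uniformly. So Lyapunov's condition holds, and the unconditioned walk converges to Brownian motion. By Doob's inequality, each exponential moment of its supremum is bounded for large $N$.

Sums of independent log-concave variables are log-concave. For such laws, a central limit theorem with diverging variance implies the uniform local limit theorem \cite{Ben73}. This gives the first claim. It also shows that on $[0,R-\delta]$ the density of the conditioned walk with respect to the unconditioned one is bounded, and converges to that of the Brownian bridge. The same holds for the reversed walk, and the other two claims follow.
\end{proof}

In the setting of Theorem~\ref{T.Lind}, take $\sigma=R/\epsilon$ and define $\hat\omega$ by \eqref{E.Scale}. In that of Theorem~\ref{T.Hom}, take $\hat\omega(t)=(\omega(Lt/R)-\mu)/\sigma$. In both cases Lemma~\ref{L.Bridge} applies. Assumption A.2 holds, because the mesh of the $t_k$ and $\max_k|\E\xi_k|/\sigma$ tend to zero.

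Let $\bar\nu_N$ be the weight $e^{\epsilon\mu}w$ on {\em all} integer-valued loops, and let $x=\hat\omega(0)$, which ranges over a lattice of spacing $1/\sigma$. Then $\bar\nu_N$ is counting measure in $x$, times the law of $B_N$, times
$$\P(S_L=0)\,e^{R^3/12-Rx}\qquad\text{or}\qquad\P(S_L=0)\exp\Big(-\frac{R_N}R\int_0^R\hat\omega\Big),$$
in the two settings respectively. In the first, $\hat\omega=x+B_N-\varpi+o(1)$, and in the second, $\hat\omega=x+B_N$. On $\{\max\hat\omega>a\}$, the sum over $x$ is a Riemann sum bounded by $C_ae^{C\|B_N\|_\infty}$. By Lemma~\ref{L.Bridge}, \eqref{E.CM} and \eqref{E.Nu}, Assumption A.1 holds for $\bar\nu_N$.

It remains to see that the floor is invisible. Let $f_N$ be the rescaled zero loop, and suppose that $\max f_N>a$ along a subsequence. Then every nonnegative loop has $\max\hat\omega>a$, and along this subsequence
$$\limsup Z^N_k\le\nu(\max Y>a)^k/k!.$$
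For large $k$ this contradicts $Z^N_k\ge1$. So $\max f_N\to-\infty$. By tightness, the loops in $\{\max\hat\omega>a\}$ that go below the floor have vanishing $\bar\nu_N$-mass. This proves A.1 for $\nu_N$.

\subsection{Proofs of the theorems for finite $R$}\label{S4.3}

\begin{proof}[Proof of Theorems~\ref{T.Main} and~\ref{T.Lind}, and of Theorem~\ref{T.Hom} for $R<\infty$]
We have proved these statements with $\mathcal A^*$ as the limit. By definition, $\Ap$ is the limit of the ensembles $\mathcal L^N$ of \cite[Definition 1.1]{DSYZ26}. It therefore suffices to show that these converge to $\mathcal A^*$.

Fix $b\in(0,1)$, and put $c_1=-2\log(1-b)$, $c_2^3=b/(1-b)^2$, $q=e^{-1/N}$ and $M=\lceil c_2^{-1}RN^{2/3}\rceil$. By \cite[Section 3.1]{DSYZ26}, their model is Definition~\ref{D.Cyl} with $n=\infty$, $L=2M$, $I=\{1,\dots,L\}$ and $\kappa_L=\epsilon=M/N$. The variables $\xi_{M+1-i}$ and $-\xi_{M+i}$ are geometric with ratio $bq^{i-1/2}$. At time $s=Rk/(2M)$, $|k|\le M$, their curves are
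$$\mathcal L^N_i(s)=\frac1{c_2N^{1/3}}\Big(\omega_i(M+k)-c_1N+\frac{b|k|}{1-b}-\frac{c_2^3k^2}{4N}\Big).$$
Each step has variance $c_2^3+o(1)$, and $c_2^3M^3/N^2\to R^3$. So \eqref{E.Lind} holds, $t_{M+k}=s+R/2+o(1)$ uniformly, and $R/\epsilon\sim c_2N^{1/3}$. Taylor expansion gives
$$\mu=c_1N-\frac{bM}{1-b}+\frac{c_2^3M^2}{3N}+O(1),\qquad\E S_{M+k}=\frac{b(M-|k|)}{1-b}-\frac{c_2^3(M^2-k^2)}{2N}+O(1).$$
Substituting into \eqref{E.Scale},
$$X^N_i(t_{M+k})=(1+o(1))\,\mathcal L^N_i(s)-s^2+\frac{R^2}6+\frac{R^2}{12}-\Big(\frac{R^2}4-s^2\Big)+o(1).$$
The explicit terms cancel. Since $\mathcal A^*$ is rotation invariant, $\mathcal L^N\Rightarrow\mathcal A^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Char}]
The implication (2)$\Rightarrow$(1) follows from \cite[Theorems 1.8 and 1.9]{DSYZ26}, since adding an independent constant preserves the Gibbs property.

Assume (1), and condition on $X_{k+1}=g$. Let $U$ and $U'$ be the values of the top $k$ curves at times $0$ and $R/2$. By \eqref{E.CM} and rotation invariance of $\nu$, the law of these curves given $U$, or given $U'$, is the same as under $\P_{k,g}$. So the law of $U$ is invariant for the Markov kernel $U\to U'\to U$ defined by $\P_{k,g}$. This kernel has a strictly positive density on $\{x_1>\dots>x_k>g(0)\}$, and so it has only one invariant probability measure. Hence $X$ is a Gibbs ensemble.

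By Proposition~\ref{P.Unique}, $Y^k+\zeta_k\to X$ along a sequence, with $\zeta_k$ independent of $Y^k$. By \eqref{E.Yk}, $Y^k\Rightarrow\Ap$, so $\zeta_k$ is tight. Any subsequential limit $\zeta$ gives (2).
\end{proof}

\subsection{Further applications}\label{S4.4}

The periodic Ornstein--Uhlenbeck model of \cite{LMS17} consists, after a choice of units, of $n$ Brownian loops $Y_1>\dots>Y_n$ of period $\beta$, each weighted by $\exp(-\frac14\int_0^\beta Y_i^2)$. The cylindric Plancherel process of \cite{BB19} is a $\beta$-periodic path $\lambda(\cdot)$ of partitions that changes by one box at a time. Its density with respect to Lebesgue measure on the jump times is proportional to $\vartheta^{\#\mathrm{jumps}}\exp(-\int_0^\beta|\lambda|)$.

\begin{corollary}\label{C.Ex}
The following line ensembles converge to $\Ap$:
\begin{enumerate}
\item[(a)] $n^{1/6}\big(Y_i(n^{-1/3}t)-2\sqrt n\big)$, where $\beta=Rn^{-1/3}$ and $n\to\infty$;
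\item[(b)] $\vartheta^{-1/3}\big(\lambda_i(\vartheta^{-1/3}t)-2\vartheta\big)$, each curve interpolated linearly between its jumps, where $\beta=R\vartheta^{-1/3}$ and $\vartheta\to\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Multiply the one-loop measure by $e^{\beta n}$. After rescaling it equals
$$\exp\Big(-\tfrac14n^{-2/3}\int_0^RY^2\Big)\nu(dY),$$
so A.1 holds by dominated convergence. Assumption A.2 is trivial. The operator $-\partial_x^2+x^2/4$ has eigenvalues $j+1/2$, $j\ge0$, so the Karlin--McGregor formula gives $Z^N_m=e^{\beta nm-\beta m^2/2}/\prod_{j=1}^m(1-e^{-\beta j})$. Hence $Z^N_{n\pm1}/Z^N_n\to1$.

(b) Give a nonnegative nearest-neighbor loop $\omega$ the weight $\vartheta^{\#\mathrm{jumps}}e^{-\int\omega}$, and order loops by $\ge$. Interpolation moves a rescaled loop by at most $\vartheta^{-1/3}$, which gives A.2. The zero loop has mass one, so $Z^N_m$ increases to the finite partition function. We may thus truncate to a large finite $n$ for which A.3 holds.

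Given $\omega(0)$, the weight of a loop is $\exp(-\int_0^\beta(\omega-2\vartheta))$ times its law under the walk that jumps up and down at rate $\vartheta$ each. This walk has log-concave increments, and the proof of Lemma~\ref{L.Bridge} applies to it. The rescaled floor is $-2\vartheta^{2/3}\to-\infty$. So A.1 follows as in Section~\ref{S4.2}.
\end{proof}

\begin{remark}\label{R.NoLC}
For $R<\infty$ and $n=\infty$, Theorem~\ref{T.Hom} holds for every centered $p$ with a finite exponential moment, $p(0)>0$ and support generating $\Z$, provided the model is defined. Indeed, take $\nu_N=w/w(0)$. Then $Z^N_m$ is nondecreasing and bounded, which replaces Lemma~\ref{L.LC} after truncation to large finite $n$. Lemma~\ref{L.Bridge} holds with Gnedenko's local limit theorem in place of \cite{Ben73}. Section~\ref{S4.2} uses log-concavity nowhere else.
\end{remark}

\section{The long-period regime}\label{S5}

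In this section we prove Theorem~\ref{T.Hom} for $R_N\to\infty$. Section~\ref{S5.1} computes the free energy of finitely many curves, Section~\ref{S5.2} proves tail bounds and tightness, and Section~\ref{S5.3} identifies the limit. As before, $n$ is finite. We write $\hat\omega(t)=(\omega(\tau t)-\mu)/\sigma$ and extend $\nu_N$ to all integer-valued loops, so that
\begin{equation}\label{E.NuN}
\nu_N(\omega)=\exp\Big(-\int_0^{R_N}\hat\omega\Big)\prod_{j=1}^Lp\big(\omega(j)-\omega(j-1)\big).
\end{equation}
The numbers $Z^N_m$ still refer to nonnegative loops. Note that $v\tau=2\sigma^2$. Constants may now depend on $p$ and on the fixed parameters $k$ and $T$.

\subsection{Free energy of finitely many curves}\label{S5.1}

\begin{lemma}\label{L.Free}
For each fixed $k$, $\gamma^N_k:=-R_N^{-1}\log(\mathsf Z_k/\mathsf Z_{k-1})\to E_k$.
\end{lemma}
\begin{proof}
We show that $-R_N^{-1}\log\mathsf Z_k\to\Lambda:=E_1+\dots+E_k$. We have $\mathsf Z_k=\operatorname{tr}Q^L$, where $Q(x,y)=\prod_ip(y_i-x_i)e^{-\kappa y_i}$ acts on integer vectors with $x_1\ge\dots\ge x_k\ge0$.

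The Brownian analogue is the semigroup $G_t(x,y)=\det[e^{-tH}(x_i,y_j)]$ on $\{x_1>\dots>x_k>0\}$. Its top eigenvalue $e^{-\Lambda t}$ is simple, with a positive continuous eigenfunction. Fix a closed cube $K$ in this open set. Writing $G_t=G_1G_{t-2}G_1$ and using the spectral theorem, we get for $t\ge2$
$$\sup_x\int G_t(x,y)\,dy\le Ce^{-\Lambda t},\qquad\min_{K\times K}G_t\ge C^{-1}e^{-\Lambda t}.$$
If $m/\tau\to t$, then the following hold for large $N$.
\begin{enumerate}
\item[(i)] $\sup_x\sum_yQ^m(x,y)\le2Ce^{-\Lambda t}$. This is Donsker's theorem, applied along subsequences on which $x/\sigma$ converges or tends to infinity.
\item[(ii)] $\sigma^kQ^m(x,y)\ge(2C)^{-1}e^{-\Lambda t}$ for $x,y\in\sigma K$. This follows from the local limit theorem and the invariance principle for bridges.
\item[(iii)] $\max_{x,y}Q^m(x,y)\le C_t\sigma^{-k}$ and $\sum_{x,y}Q^m(x,y)\le C_t\sigma^k$. The first bound is the local limit theorem. For the second, drop the constraints at positive times, and use $\sum_{z\ge0}e^{-\kappa mz}\le C_t\sigma$ and $\E e^{-\kappa(S_1+\dots+S_m)}\le e^{C\kappa^2m^3}\le C_t$.
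\end{enumerate}
Split $L$ into $q=\lfloor R_N/t\rfloor$ nearly equal pieces. For an upper bound use (iii) on two pieces and (i) on the rest. For a lower bound use (ii) on all of them. We get, with $C'$ independent of $t$,
$$(e^{-\Lambda t}/C')^q\le\mathsf Z_k\le C_t^2\,(C'e^{-\Lambda t})^{q-2}.$$
Now let $N\to\infty$ and then $t\to\infty$.
\end{proof}

\subsection{Tail bounds and tightness}\label{S5.2}

\begin{lemma}\label{L.Tail}
Fix $k\ge1$ and $T>0$. For all large $N$ and all $\delta>0$,
$$\P\Big(\min_{[0,T]}|X^N_k+\gamma^N_k|\ge\delta\Big)\le2e^{-T\delta/2}.$$
\end{lemma}
\begin{proof}
For an integer-valued loop $g$ put $r(g)=Z^N_k(g)/Z^N_{k-1}(g)$. By the FKG inequality, $r$ is decreasing, exactly as in Lemma~\ref{L.Mono}. For a constant loop $h$, translating by $h$ gives
$$r(h)=e^{-R_N(\hat h+\gamma^N_k)}.$$
By \eqref{E.Insert} and Lemma~\ref{L.LC}, $\E\,r(\omega_k)\le1$ and $\E[1/r(\omega_{k+1})]\le1$. The first bound and Markov's inequality give $\P(\omega_k\le h)\le1/r(h)$. Since $Z^N_k(g\vee h)\le r(h)Z^N_{k-1}(g)$, the second gives
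$$\P(\omega_k\ge h)=\E\bigg[\frac{Z^N_k(\omega_{k+1}\vee h)}{Z^N_k(\omega_{k+1})}\bigg]\le r(h).$$
So for either sign, the probability that $\pm(X^N_k+\gamma^N_k)\ge\delta$ on the {\em whole circle} is at most $e^{-R_N\delta}$.

The same event on $[0,T]$ is monotone, and at most $2R_N/T$ lattice rotations of $[0,T]$ cover the circle. By rotation invariance and the FKG inequality, its probability $P$ satisfies $P^{2R_N/T}\le e^{-R_N\delta}$. By continuity, the event in the lemma is the union of these two events.
\end{proof}

\begin{lemma}\label{L.Tight}
The sequence $X^N$ is tight. Every subsequential limit is stationary, and its curves are almost surely distinct at any fixed time.
\end{lemma}
\begin{proof}
Fix $k$ and $T$, and put $\ell=\lceil T\tau\rceil$ and $D=\sum_{j\le k}\E|X^N_j(0)|$, which is finite for each $N$. Let $\mathbf P$ be the law of $k$ independent walks with step law $p$.

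\step1 Let $F\ge0$ be a function of the first $\ell$ increments of $\omega_1,\dots,\omega_k$. We show that for large $N$, uniformly in $F$,
\begin{equation}\label{E.Ent}
\E F\le\log\mathbf Ee^F+1+3TD.
\end{equation}
Let $F_1,\dots,F_m$ be the translates of $F$ to the first $m=\lfloor L/(2\ell)\rfloor$ consecutive windows of length $\ell$, and put
$$\Psi=\sum_{s\le m}F_s+\sum_{j\le k}\Big(\int_0^{R_N}\hat\omega_j-|\hat\omega_j(0)|\Big).$$
The law of $(\omega_1,\dots,\omega_k)$ is at most $(Z^N_{n-k}/Z^N_n)\nu_N^{\otimes k}\le\nu_N^{\otimes k}$, by Lemma~\ref{L.LC}. The area terms in $\Psi$ cancel those in \eqref{E.NuN}. Hence
$$\int e^\Psi d\nu_N^{\otimes k}\le\Big(\sum_{x\in\Z}e^{-|x-\mu|/\sigma}\Big)^k\,(\mathbf Ee^F)^m\,\Big(\max_x\P(S_{L-m\ell}=x)\Big)^k\le C(\mathbf Ee^F)^m,$$
by the local limit theorem and $L\ge c\sigma^2$. Now \eqref{E.Jensen} and rotation invariance give
$$m\,\E F\le m\log\mathbf Ee^F+C+(R_N+1)D.$$
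Since $m\sim R_N/(2T)\to\infty$, this proves \eqref{E.Ent}.

\step2 We conclude the proof. Take $T=1$ and $F=6\sum_{j\le k}\osc_{[0,1]}X^N_j$. Then $\mathbf Ee^F\le C$, because $p$ has exponential tails. By Lemmas~\ref{L.Free} and~\ref{L.Tail}, $\E\min_{[0,1]}|X^N_j|\le C$. So $D\le C+\E F/6\le C'+D/2$, and $D$ is bounded in $N$.

For general $T$, let $\mathsf A$ be an event determined by the first $\ell$ increments. Taking $F=\mathbf 1_{\mathsf A}\log(1/\mathbf P(\mathsf A))$ in \eqref{E.Ent} gives
\begin{equation}\label{E.AC}
\P(\mathsf A)\le C/\log(1/\mathbf P(\mathsf A)).
\end{equation}
Thus the modulus of continuity bounds in Donsker's theorem transfer to $X^N$. Together with the bound on $D$ and rotation invariance, this gives tightness and stationarity.

Finally, suppose that $X^N_j(0)-X^N_{j+1}(0)\le\eta$ for some $j<k$. By the ordering, $X^N_j-X^N_{j+1}$ never drops more than $\eta$ below its initial value on $[0,1]$. That event has $\mathbf P$-probability $O(\eta)+o(1)$. Applying \eqref{E.AC} and letting $\eta\to0$ proves the last claim.
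\end{proof}

\subsection{Proof of Theorem~\ref{T.Hom} for $R=\infty$}\label{S5.3}

Let $X$ be a subsequential limit of $X^N$. We show that $X$ has the law of $\mathcal A$, first up to a shift and then exactly.

\step1 Fix $k$ and an interval $[s,t]$, and approximate $s,t$ by lattice times. Condition on everything except the top $k$ curves inside this interval. Those curves are then independent random walk bridges, reweighted by
$$\mathbf 1\{X^N_1\ge\dots\ge X^N_{k+1}\text{ on }[s,t]\}\,\exp\Big(-\sum_{j\le k}\int_s^t(X^N_j-X^N_{k+1})\Big)\le1.$$
By Skorokhod's theorem we may assume that the boundary data converge almost surely. By Lemma~\ref{L.Tight}, the limiting endpoints are strictly ordered. The free bridges converge to Brownian bridges. These are ordered above $X_{k+1}$ with positive probability, and almost surely do not touch without crossing \cite[Corollary 2.9]{CH14}. By bounded convergence, as in \cite[Section 6.3]{DSYZ26}, $X$ has the same resampling property with Brownian bridges.

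By the Cameron--Martin formula, $\mathcal L_i(t)=2^{-1/2}(X_i(t)-t^2)$ therefore has the Brownian Gibbs property on $\R$; see \cite[Lemma 2.8]{DS25}. The main theorem of \cite{AH26} concerns such ensembles. It assumes that for each $\varepsilon>0$ there is $K$ with
$$\P\big(|\mathcal L_1(t)+2^{-1/2}t^2|\le\varepsilon t^2+K\big)\ge1-\varepsilon\qquad\text{for all }t\in\R,$$
and concludes that $\mathcal L$ has the law of $2^{-1/2}(\mathcal A(t)-t^2)$ plus an independent affine function. The assumption holds because $X$ is stationary, and stationarity also forces the slope to vanish. So $X\overset d=\mathcal A+\zeta$, with $\zeta$ independent of $\mathcal A$.

\step2 We show that $\zeta=0$. We first check that for fixed $T$,
\begin{equation}\label{E.Rigid}
\max_{[0,T]}|\mathcal A_k+E_k|\to0\quad\text{in probability as }k\to\infty.
\end{equation}
By \cite{Sos00}, the number of points $\mathcal A_i(t)$ above $-x$ has mean $\frac2{3\pi}x^{3/2}+O(1)$ and variance $O(\log x)$. This gives convergence at each fixed time. Lemma~\ref{L.Convex} gives the bound $12|t-s|^2$ for the fourth moment of an increment of any curve of $Y^k$. This bound passes to $\Ap$ by \eqref{E.Yk}. It then passes to $\mathcal A$, since $\Ap\Rightarrow\mathcal A$ as $R\to\infty$ \cite[Theorem 1.11]{DSYZ26}. Kolmogorov's tightness criterion now yields \eqref{E.Rigid}.

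By Lemmas~\ref{L.Free} and~\ref{L.Tail}, for all $k$, $T$ and $\delta$,
$$\P\Big(\min_{[0,T]}|\mathcal A_k+E_k+\zeta|>\delta\Big)\le2e^{-T\delta/2}.$$
Letting $k\to\infty$ and using \eqref{E.Rigid} gives $\P(|\zeta|>\delta)\le2e^{-T\delta/2}$. Letting $T\to\infty$ gives $\zeta=0$ almost surely. \qed

\end{document}
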